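\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathrm{M}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\hs}{\mathbb{S}^n_+}
\newcommand{\gst}{g_{\mathrm{st}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the chiral bag invariant]{On the chiral bag invariant: a short proof of the comparison with the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a compact Riemannian spin manifold of dimension $n\geq 2$ with non-empty boundary and a chirality operator. We give a short proof of Raulot's theorem
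\[
\lambda_{\min}(\M,\pa\M)\leq\lambda_{\min}(\hs,\pa\hs)=\frac n2\Big(\frac{\omega_n}{2}\Big)^{\frac1n}
\]
on the conformal infimum of the first Dirac eigenvalue under the chiral bag boundary condition. The upper bound comes from one approximate eigenspinor, and its proof is the same in all dimensions. It needs no trivialization of the spinor bundle, no curvature expansion and no variational characterization of the invariant.
\end{abstract}

\maketitle


\section{Introduction}


For a closed Riemannian spin manifold $(\M^n,g,\sigma)$, let $\lambda^+_{\min}(\M,[g],\sigma)$ be the infimum of the first positive Dirac eigenvalue over the metrics of unit volume conformal to $g$. This invariant goes back to Hijazi \cite{hijazi}, Lott \cite{lott} and B\"ar \cite{baer}. If $\omega_n$ is the volume of the unit sphere $\mathbb{S}^n$, it satisfies:
\begin{equation}\label{closed}
\lambda^+_{\min}(\M,[g],\sigma)\leq\frac n2\,\omega_n^{\frac1n}.
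\end{equation}
Ammann \cite{ammann} proved this by a geometric construction, except on surfaces carrying harmonic spinors, and Gro{\ss}e \cite{grosse} gave another proof for $n\geq3$. The general case is due to Ammann, Grosjean, Humbert and Morel \cite{aghm}, who treat $n\geq 3$ and $n=2$ separately. For higher eigenvalues on locally conformally flat manifolds, see \cite{martynyuk}.

On manifolds with boundary, Raulot \cite{raulot} introduced the analogous invariant:
\[
\lambda_{\min}(\M,\pa\M):=\inf_{\ov g\in[g]}|\lambda_1(\ov g)|\,\Vol(\M,\ov g)^{\frac1n},
\]
where $\lambda_1(\ov g)$ is the first Dirac eigenvalue under the chiral bag boundary condition (see Section~\ref{cbbc}). The purpose of this note is to give a simpler proof of his main result:

\begin{theorem}[Raulot]\label{main}
For every connected compact Riemannian spin manifold $(\M^n,g,\sigma)$, $n\geq2$, with non-empty smooth boundary and with a chirality operator $\Ga$, we have:
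\begin{equation}\label{largeb}
\lambda_{\min}(\M,\pa\M)\leq\lambda_{\min}(\hs,\pa\hs)=\frac n2\Big(\frac{\omega_n}{2}\Big)^{\frac1n}.
\end{equation}
\end{theorem}

The proof in \cite{raulot} (we refer to the arXiv version) follows \cite{aghm}. It rewrites the invariant as the infimum of an $L^{2n/(n+1)}$-quotient, expands the Dirac operator in the Bourguignon--Gauduchon trivialization over Fermi coordinates, and estimates the quotient of a transplanted Killing spinor term by term. Surfaces require a second argument, which is sketched for connected boundary.

We exhibit instead conformal metrics with volume close to $\omega_n/2$ and with an eigenvalue close to $n/2$. Section~\ref{ae} recalls how an approximate eigenspinor locates an eigenvalue. As $n/2\neq0$, harmonic spinors play no role. Section~\ref{hemi} contains the lower bound on the hemisphere, which serves only for the equality in \eqref{largeb}. The upper bound is proved in Section~\ref{upper} and rests on two observations. First, a test spinor can be written directly on $\M$, using the radial vector field of a boundary chart and a spinor field which need only satisfy the boundary condition. Its Dirac equation then follows from the Leibniz rule. Secondly, once a small constant is added to the spherical conformal factor, the crudest bound on the error suffices in every dimension.

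Several ingredients are borrowed. The Euclidean model $(1+|x|^2)^{-n/2}(1-x)\cdot\Phi_0$ of the test spinor is that of \cite{aghm}, and its compatibility with the boundary condition was observed in \cite{raulot}. Isobe \cite{isobe} uses it as an approximate solution of a nonlinear Dirac equation. Blowing up a sphere inside the conformal class is the idea of \cite{ammann}. Our added constant is a variant of the conformal factors, constant outside a small ball, used for surfaces in \cite{gh}, \cite{aghm} and \cite{raulot}. Section~\ref{hemi} is not new. It is the argument of Hijazi and B\"ar, carried over to manifolds with boundary in \cite{raulot-hijazi} (see also \cite{zhang}). This bound is quoted in \cite{raulot}, and we include its proof for completeness.

Theorem~\ref{main} is the spinorial counterpart of Escobar's comparison with the hemisphere in the Yamabe problem with boundary \cite{escobar}. The link between the two is explained in \cite{raulot}.


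\section{Chiral bag boundary condition}\label{cbbc}


We write $\Sigma_g(\M)$ for the spinor bundle, $\na$ for the Levi-Civita connections and $\D_g=\sum_ie_i\cdot\na_{e_i}$ for the Dirac operator, $\{e_i\}$ being a local orthonormal frame. Clifford multiplication by a vector $Y$ is skew-adjoint with square $-|Y|^2$. A chirality operator is a parallel unitary involution $\Ga$ of $\Sigma_g(\M)$ which anticommutes with Clifford multiplication by vectors.

Let $\nu$ be the inner unit normal. The two chiral bag conditions are $(\Id\pm\nu\cdot\Ga)\psi_{|\pa\M}=0$. We fix either sign and put $\tau:=\mp\nu\cdot\Ga$. Then $\tau$ is a self-adjoint involution of $\Sigma_g(\M)_{|\pa\M}$, and:
\begin{equation}\label{tau}
\tau(\nu\cdot\psi)=-\nu\cdot\tau\psi,\qquad
\tau(Y\cdot\psi)=Y\cdot\tau\psi\quad\text{for $Y$ tangent to $\pa\M$}.
\end{equation}
By the first relation, $\ker(\tau-\Id)$ is a subbundle of half rank. We call a smooth spinor field $\psi$ \emph{admissible} if $\tau\psi=\psi$ along $\pa\M$. The upper bound uses only the following two standard facts.

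\smallskip
\emph{Spectral resolution} (\cite{fs}, \cite{hmr}). The operator $\D_g$ is symmetric on admissible spinor fields, and $L^2(\Sigma_g(\M))$ has an orthonormal basis of admissible eigenspinors. The eigenvalues are real and have no finite accumulation point.

\smallskip
\emph{Conformal covariance} (\cite{hitchin}, \cite{hijazi}). For $\ov g=h^2g$ with $h>0$ smooth, there is a fibrewise isometry $\F:\Sigma_g(\M)\to\Sigma_{\ov g}(\M)$ which turns Clifford multiplication by $Y$ into Clifford multiplication by $h^{-1}Y$, and:
\begin{equation}\label{cov}
\D_{\ov g}\ov\psi=h^{-1}\,\ov{\D_g\psi},\qquad\text{where}\quad\ov\psi:=h^{-\frac{n-1}{2}}\F(\psi).
\end{equation}
The chirality operator for $\ov g$ is $\F\circ\Ga\circ\F^{-1}$, so $\ov\psi$ is admissible exactly when $\psi$ is.

\begin{definition}
Let $\lambda_1(\ov g)$ be a non-zero eigenvalue of least modulus of $\D_{\ov g}$ on admissible spinor fields. The chiral bag invariant $\lambda_{\min}(\M,\pa\M)$ is the infimum of $|\lambda_1(\ov g)|\,\Vol(\M,\ov g)^{1/n}$ over $\ov g\in[g]$.
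\end{definition}

\begin{remark}
{\rm If zero is allowed as a first eigenvalue, the invariant can only decrease, and Proposition~\ref{lower} still applies. So Theorem~\ref{main} holds with this convention too. In odd dimension the irreducible spinor bundle has no chirality operator, and one takes two copies of it with opposite Clifford multiplications, exchanged by $\Ga$. Everything below applies unchanged to this bundle.}
\end{remark}


\section{Approximate eigenspinors}\label{ae}


The following elementary lemma takes the place of the variational characterization.

\begin{lemma}\label{quasi}
Let $h>0$ be a smooth function and $\psi\not\equiv0$ an admissible spinor field on $(\M,g)$. Then $\D_{h^2g}$ has an eigenvalue $\lambda$ such that:
\[
\Big|\lambda-\frac n2\Big|^2\int_\M h|\psi|^2dv(g)\leq\int_\M h^{-1}\Big|\D_g\psi-\frac n2h\psi\Big|^2dv(g).
\]
\end{lemma}

{\it Proof:} Let $\ov g=h^2g$ and let $\lambda$ be an eigenvalue of $\D_{\ov g}$ nearest to $n/2$. Expanding $\ov\psi$ in eigenspinors gives $|\lambda-\frac n2|^2\,\|\ov\psi\|^2\leq\|(\D_{\ov g}-\frac n2)\ov\psi\|^2$ in $L^2(\Sigma_{\ov g}(\M))$. By \eqref{cov} and $dv(\ov g)=h^ndv(g)$, these two squared norms are the two integrals of the statement.
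\hfill$\square$


\section{The case of the hemisphere}\label{hemi}


Only a lower bound is needed here, since the upper bound of Section~\ref{upper} applies in particular to $\M=\hs$.

\begin{proposition}\label{lower}
If $\ov g=h^2\gst$ is conformal to the round metric of $\hs$, then every eigenvalue $\lambda$ of $\D_{\ov g}$ satisfies $|\lambda|\,\Vol(\hs,\ov g)^{1/n}\geq\frac n2(\omega_n/2)^{1/n}$.
\end{proposition}

{\it Proof:} By scaling, assume $\int h^ndv(\gst)=\omega_n/2$. We first find a smooth function $w>0$ with $\pa_\nu w=0$ such that the scalar curvature of $g:=w^2\gst$ satisfies:
\begin{equation}\label{scal}
\R_g\geq n(n-1)k^2,\qquad\text{where}\quad k:=h/w.
\end{equation}
In this step, integrals and the non-negative Laplacian $\Delta$ refer to $\gst$.

If $n=2$, then $h^2-1$ has mean zero, so we can solve $\Delta u=h^2-1$ with $\pa_\nu u=0$. For $w=e^u$ we get $\R_g=2e^{-2u}(1+\Delta u)=2k^2$.

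If $n\geq3$, put $L=\frac{4(n-1)}{n-2}\Delta+n(n-1)$ and let $u>0$ be a first eigenfunction of the problem $Lu=\mu h^2u$, $\pa_\nu u=0$. For $w=u^{2/(n-2)}$ we get $\R_g=u^{-\frac{n+2}{n-2}}Lu=\mu k^2$. With $N=\frac{2n}{n-2}$, the sharp Sobolev inequality \cite{aubin} states that:
\[
n(n-1)\,\omega_n^{\frac2n}\|v\|_{L^N(\mathbb{S}^n)}^2\leq\int_{\mathbb{S}^n}\Big(\frac{4(n-1)}{n-2}|\na v|^2+n(n-1)v^2\Big)
\]
for all $v\in H^1(\mathbb{S}^n)$. We apply it to the even extension of $u$, and then use H\"older's inequality:
\[
n(n-1)\Big(\frac{\omega_n}2\Big)^{\frac2n}\|u\|_{L^N}^2\leq\int_{\hs}uLu=\mu\int_{\hs}h^2u^2\leq\mu\Big(\frac{\omega_n}2\Big)^{\frac2n}\|u\|_{L^N}^2.
\]
Thus $\mu\geq n(n-1)$, and \eqref{scal} holds.

From now on we work in the metric $g$. Since $\ov g=k^2g$, formula \eqref{cov} gives an admissible $\psi\not\equiv0$ with $\D_g\psi=\lambda k\psi$. Integrating the Schr\"odinger--Lichnerowicz formula $\D_g^2=\na^*\na+\R_g/4$ gives, with $e_n=\nu$:
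\[
\int_{\hs}\Big(|\D_g\psi|^2-|\na\psi|^2-\frac{\R_g}4|\psi|^2\Big)dv(g)=\int_{\pa\hs}\sum_{i<n}\langle\nu\cdot e_i\cdot\na_{e_i}\psi,\psi\rangle\,ds(g).
\]
As $\pa_\nu w=0$, the boundary is totally geodesic. So $\tau$ is parallel along it and fixes $\na_{e_i}\psi$ for $i<n$. By \eqref{tau}, the spinor $\nu\cdot e_i\cdot\na_{e_i}\psi$ lies in $\ker(\tau+\Id)$, which is orthogonal to $\psi$, and the boundary term vanishes. Using $|\na\psi|^2\geq\frac1n|\D_g\psi|^2$ and \eqref{scal}, we obtain:
\[
\Big(\frac{n-1}{n}\lambda^2-\frac{n(n-1)}4\Big)\int_{\hs}k^2|\psi|^2dv(g)\geq0,
\]
that is, $|\lambda|\geq n/2$.
\hfill$\square$


\section{Manifolds of dimension $n\geq2$}\label{upper}


\subsection{The test spinor}

Fix $q\in\pa\M$ and a chart $x=(x_1,\dots,x_n)$ centred at $q$ in which $\M$ is given by $x_n\geq0$. After a linear change of coordinates, $g_{ij}(q)=\delta_{ij}$. The vector field
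\[
X:=\sum_{i=1}^nx_i\,\pa_i
\]
is tangent to $\pa\M=\{x_n=0\}$, and $|X|/|x|\to1$ as $x\to0$. Choose a function $r\geq0$ on $\M$ which vanishes only at $q$, equals $|X|$ near $q$, and has a smooth square. Let $U$ be a small coordinate half-ball around $q$, relatively compact in the chart, on which $r=|X|\geq|x|/2$. By extending a section of $\ker(\tau-\Id)$, choose an admissible spinor field $\Phi$ with compact support in $U$ and $|\Phi(q)|=1$. These data are now fixed. For $\eps>0$ we define on $\M$:
\[
\rho:=\sqrt{\eps^2+r^2},\qquad f_\eps:=\frac{2\eps}{\rho^2},\qquad\psi_\eps:=(2\eps)^{\frac{n-1}2}\rho^{-n}\,(\eps-X)\cdot\Phi,
\]
with $\psi_\eps=0$ outside $U$.

\begin{proposition}\label{test}
The spinor field $\psi_\eps$ is admissible, and there is a constant $C$ independent of $\eps$ such that:
\[
|\psi_\eps|^2=f_\eps^{n-1}|\Phi|^2\qquad\text{and}\qquad\Big|\D_g\psi_\eps-\frac n2f_\eps\psi_\eps\Big|^2\leq Cf_\eps^{n-1}.
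\]
\end{proposition}

{\it Proof:} Put $\varphi:=(\eps-X)\cdot\Phi$. It is admissible by \eqref{tau}, because $X$ is tangent to $\pa\M$. The Clifford relations give:
\begin{equation}\label{cliff}
|\varphi|=\rho\,|\Phi|\qquad\text{and}\qquad(\eps+X)\cdot\varphi=\rho^2\,\Phi,
\end{equation}
whence the value of $|\psi_\eps|^2$. Below, $O(\cdot)$ is uniform in $\eps$ and on the support of $\Phi$. For a unit vector $Y$ we have:
\[
\na_YX=Y+\sum_ix_i\na_Y\pa_i=Y+O(r),
\]
and so $Y(\rho^2)=2g(\na_YX,X)=2g(Y,X)+O(r^2)$. Since $r\leq\rho$, it follows that:
\begin{align*}
\na(\rho^{-n})&=-n\rho^{-n-2}X+O(\rho^{-n}),\\
\D_g\varphi&=-\sum_ie_i\cdot(\na_{e_i}X)\cdot\Phi+\sum_ie_i\cdot(\eps-X)\cdot\na_{e_i}\Phi=n\Phi+O(\rho).
\end{align*}
The Leibniz rule and \eqref{cliff} now yield:
\[
\D_g(\rho^{-n}\varphi)=n\rho^{-n-2}\big(\rho^2\Phi-X\cdot\varphi\big)+O(\rho^{1-n})=\frac{n\eps}{\rho^2}\,\rho^{-n}\varphi+O(\rho^{1-n}).
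\]
It remains to multiply by $(2\eps)^{\frac{n-1}2}$.
\hfill$\square$

\subsection{The estimate}

We need two limits.

\begin{lemma}\label{limits}
For every continuous function $a$ on $\M$, we have as $\eps\to0$:
\[
\int_\M a\,f_\eps^n\,dv(g)\longrightarrow\frac{\omega_n}2\,a(q)\qquad\text{and}\qquad\int_\M f_\eps^{n-1}dv(g)\longrightarrow0.
\]
\end{lemma}

{\it Proof:} Outside $U$, the function $f_\eps$ tends to $0$ uniformly. In $U$, substitute $x=\eps y$. The function $\eps f_\eps(\eps y)=2/\big(1+\eps^{-2}r(\eps y)^2\big)$ tends to $2/(1+|y|^2)$ and is at most $8/(1+|y|^2)$. By dominated convergence, the first integral tends to:
\[
a(q)\int_{\mathbb{R}^n_+}\Big(\frac2{1+|y|^2}\Big)^ndy=\frac{\omega_n}2\,a(q),
\]
the last integral being the volume of $\hs$ in stereographic coordinates. The second limit also follows by dominated convergence: $f_\eps\to0$ away from $q$, we have $f_\eps\leq1/r$, and $r^{1-n}$ is integrable.
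\hfill$\square$

\medskip
{\it Proof of Theorem~\ref{main}:} Fix $\delta\in(0,1]$ and consider the metrics $h_\eps^2g$, where:
\[
h_\eps:=f_\eps+\delta.
\]
By Proposition~\ref{test}, $|\D_g\psi_\eps-\frac n2h_\eps\psi_\eps|^2\leq C'f_\eps^{n-1}$ with $C'$ independent of $\eps$. Since $h_\eps\geq\delta$ and $h_\eps\geq f_\eps$, Lemmas~\ref{quasi} and~\ref{limits} give eigenvalues $\lambda_\eps$ of $\D_{h_\eps^2g}$ such that:
\[
\Big|\lambda_\eps-\frac n2\Big|^2\leq\frac{C'\int_\M f_\eps^{n-1}dv(g)}{\delta\int_\M|\Phi|^2f_\eps^n\,dv(g)}\underset{\eps\to0}{\longrightarrow}0.
\]
In particular $\lambda_\eps>0$ for small $\eps$. The definition of the invariant and Minkowski's inequality then give:
\[
\lambda_{\min}(\M,\pa\M)\leq\lambda_\eps\|h_\eps\|_{L^n}\leq\lambda_\eps\Big(\|f_\eps\|_{L^n}+\delta\,\Vol(\M,g)^{\frac1n}\Big).
\]
By Lemma~\ref{limits}, $\|f_\eps\|_{L^n}\to(\omega_n/2)^{1/n}$. Letting first $\eps\to0$ and then $\delta\to0$, we get:
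\[
\lambda_{\min}(\M,\pa\M)\leq\frac n2\Big(\frac{\omega_n}2\Big)^{\frac1n}.
\]
For $\M=\hs$, Proposition~\ref{lower} is the reverse inequality, and \eqref{largeb} is proved.
\hfill$\square$

\begin{remark}
{\rm The constant $\delta$ is what lets the argument cover surfaces. With $\delta=0$, the right-hand side in Lemma~\ref{quasi} would be bounded by $C\int_\M f_\eps^{n-2}dv(g)$, which tends to $0$ only if $n\geq3$.}
\end{remark}

\begin{remark}
{\rm The eigenvalue $\lambda_\eps$ is positive, so the upper bound holds even for the invariant defined with the first positive eigenvalue. On a closed manifold, the same proof with $\mathbb{R}^n$ and $\omega_n$ in place of $\mathbb{R}^n_+$ and $\omega_n/2$ gives \eqref{closed} for all $n\geq2$, with or without harmonic spinors.}
\end{remark}


\begin{thebibliography}{AGHM08}

\bibitem[Amm03]{ammann}
B.~Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. \textbf{18} (2003), 21--32.

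\bibitem[AGHM08]{aghm}
B.~Ammann, J.-F.~Grosjean, E.~Humbert and B.~Morel, \emph{A spinorial analogue of Aubin's inequality}, Math. Z. \textbf{260} (2008), 127--151.

\bibitem[Aub76]{aubin}
T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem[B\"ar92]{baer}
C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. \textbf{293} (1992), 39--46.

\bibitem[Esc92]{escobar}
J.~F.~Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem[FS98]{fs}
S.~Farinelli and G.~Schwarz, \emph{On the spectrum of the Dirac operator under boundary conditions}, J. Geom. Phys. \textbf{28} (1998), 67--84.

\bibitem[GH06]{gh}
J.-F.~Grosjean and E.~Humbert, \emph{The first eigenvalue of Dirac and Laplace operators on surfaces}, arXiv:math/0609493.

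\bibitem[Gro06]{grosse}
N.~Gro{\ss}e, \emph{On a conformal invariant of the Dirac operator on noncompact manifolds}, Ann. Global Anal. Geom. \textbf{30} (2006), 407--416.

\bibitem[Hij86]{hijazi}
O.~Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. \textbf{104} (1986), 151--162.

\bibitem[HMR02]{hmr}
O.~Hijazi, S.~Montiel and A.~Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.

\bibitem[Hit74]{hitchin}
N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[Iso11]{isobe}
T.~Isobe, \emph{Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds}, J. Funct. Anal. \textbf{260} (2011), 253--307.

\bibitem[Lot86]{lott}
J.~Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. \textbf{125} (1986), 117--126.

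\bibitem[Mar26]{martynyuk}
P.~Martynyuk, \emph{Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces}, arXiv:2604.14840.

\bibitem[Rau06]{raulot-hijazi}
S.~Raulot, \emph{The Hijazi inequality on manifolds with boundary}, J. Geom. Phys. \textbf{56} (2006), 2189--2202.

\bibitem[Rau09]{raulot}
S.~Raulot, \emph{On a spin conformal invariant on manifolds with boundary}, Math. Z. \textbf{261} (2009), 321--349; arXiv:math/0609691.

\bibitem[Zha26]{zhang}
M.~Zhang, \emph{A conformal lower bound of weighted Dirac eigenvalues on manifolds with boundary}, arXiv:2603.10875.

\end{thebibliography}

\end{document}
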